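\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unconditional blowup for the rod equation]
{Unconditional blowup for a class of nonlinear dispersive wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized hyperelastic rod equation
$u_t-u_{txx}+[f(u)]_x-[f(u)]_{xxx}+\bigl[g(u)+\frac{f''(u)}{2}u_x^2\bigr]_x=0$
on the real line. Brandolese and Cortez proved, for suitable $f$ and $g$, that a strong solution
breaks down if its initial slope is sufficiently negative at one point.
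We show that, when the extremum of $g$ is attained at the state at infinity,
\emph{no condition on the datum is needed}: apart from a borderline case containing the
Camassa--Holm equation, every nonconstant solution of Sobolev class $H^s$, $s>3/2$, blows up in finite time.
We also enlarge the class of admissible nonlinearities, up to thresholds that cannot be raised.
In particular, Dai's rod equation with parameter $\gamma\in\R$ has a nonzero global solution in $H^s(\R)$
if and only if $\gamma\le1$.
\end{abstract}

\maketitle

\section{Introduction}

A long wave running along a channel may keep its shape over great distances, or it may steepen until it breaks.
The KdV equation accounts only for the first behavior. Both are present in the shallow water model of
Camassa and Holm~\cite{CH93}, whose dispersionless form is
\begin{equation}
\label{CH}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad x\in\R,\quad t>0.
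\end{equation}
The same competition takes place in solids. For the radial stretch of a thin compressible
hyperelastic rod, Dai~\cite{Dai98} derived a model that can be rescaled to
\begin{equation}
\label{rod}
u_t-u_{xxt}+3uu_x=\gamma(2u_xu_{xx}+uu_{xxx}),\qquad x\in\R,\quad t>0.
\end{equation}
The real number $\gamma$ depends on the material, and the values listed in~\cite{DH00}
go from $-29.476$ to $3.417$. The choice $\gamma=1$ gives back~\eqref{CH}.
A singularity of the solution is interpreted as a crack in the rod.

The following facts about~\eqref{rod} form the background of this paper.
\begin{itemize}
\item[-] The Cauchy problem is locally well-posed in $H^s(\R)$ for $s>3/2$, and the integrals
$\int(u^2+u_x^2)$ and $\int(u^3+\gamma uu_x^2)$ are conserved~\cite{CS00}.
For ill-posedness when $1<s\le3/2$, see~\cite{Geba26, LY26}.
\item[-] Solutions stay bounded, and can break down only through an unbounded slope.
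If $\gamma\ne0$ this does happen when $\gamma u_0'$ is somewhere very negative compared with $\|u_0\|_{H^1}$.
See~\cite{CS00}, and~\cite{CYY26} for a recent criterion of this kind.
\item[-] For $1\le\gamma\le4$ there is an explicit $\beta_\gamma\ge0$ such that the inequality
$u_0'(x_0)<-\beta_\gamma|u_0(x_0)|$ at one point forces blowup~\cite{Bra14}.
On the unit circle, such criteria hold for a wider range of $\gamma$, see~\cite{BC14b}.
\item[-] For $\gamma<1$ there are smooth solitary waves, hence global solutions~\cite{CS00, DH00}.
For $\gamma=1$, global existence is governed by the sign of $u_0-u_0''$, see~\cite{CE98, McK04}.
\item[-] For $\gamma=3$ every nonzero solution blows up~\cite{CS00}.
\end{itemize}

These results leave open whether~\eqref{rod} has any nonzero global strong solution when
$\gamma>1$ and $\gamma\ne3$; the scarcity of information on global existence is pointed out in~\cite{BC14, BC14b}.
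Indeed $\beta_\gamma$ vanishes only at $\gamma=3$. For the other values the criteria above
require some steepness, and do not apply to a flat profile such as $(1+\eps^2x^2)^{-1}$ with $\eps$ small.
For $\gamma>4$ we know of no local criterion on the line at all.
We will prove that the behavior found at $\gamma=3$ occurs for every $\gamma>1$.
Thus the Camassa--Holm equation is the last member of the family~\eqref{rod} that has
nontrivial global strong solutions of finite energy.

\section{Unconditional blowup for the generalized rod equation}

We work with the generalized hyperelastic rod equation of Holden and Raynaud~\cite{HR07},
\[
u_t-u_{txx}+[f(u)]_x-[f(u)]_{xxx}+\Bigl[g(u)+\frac{f''(u)}{2}u_x^2\Bigr]_x=0,
\]
which reduces to~\eqref{rod} for $f(u)=\frac\gamma2u^2$ and $g(u)=\frac{3-\gamma}2u^2$.
With $p(x)=\frac12e^{-|x|}$, the kernel of $(1-\partial_x^2)^{-1}$, the Cauchy problem takes the form
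\begin{equation}
\label{genrod}
\begin{cases}
u_t+f'(u)u_x+\partial_xp*\Bigl[g(u)+\frac{f''(u)}{2}u_x^2\Bigr]=0, & x\in\R,\quad t>0,\\
u(0,x)=u_0(x), & x\in\R.
\end{cases}
\end{equation}
The local theory is due to Tian, Yan and Zhang.

\begin{theorem}[See \cite{TYZ14}]
\label{th:TYZ}
Let $f,g\in C^\infty(\R)$ and $u_0\in H^s(\R)$, $s>3/2$. Problem~\eqref{genrod} has a unique maximal solution
$u\in C([0,T^*),H^s)\cap C^1([0,T^*),H^{s-1})$, where $0<T^*\le\infty$, and $\|u(t)\|_{H^1}$ is constant.
If $f''\ge\gamma>0$, then $T^*<\infty$ if and only if $\liminf_{t\to T^*}\inf_xu_x(t,x)=-\infty$.
\end{theorem}

Data in $c+H^s(\R)$, $c\in\R$, are covered as well, since $u-c$ solves~\eqref{genrod} with the functions
$f(c+\cdot)$ and $g(c+\cdot)$. The result that we improve is the local-in-space criterion of Brandolese and Cortez.

\begin{theorem}[See \cite{BC14}]
\label{th:BC}
Let $f,g\in C^\infty(\R)$, $f''\ge\gamma>0$, and $c\in\R$. Suppose that $\sqrt{|g-g(c)|/\gamma}$ is $K$-Lipschitz and that either
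\begin{itemize}
\item[(a)] $g(c)=\min g$, $K\le1$ and $\beta=\frac12\bigl(\sqrt{1+8K^2}-1\bigr)$, or
\item[(b)] $g(c)=\max g$, $K\le1/\sqrt8$ and $\beta=\frac12\bigl(1-\sqrt{1-8K^2}\bigr)$.
\end{itemize}
If $u_0\in H^s(\R)$, $s>3/2$, satisfies
\begin{equation}
\label{local}
u_0'(x_0)<-\beta|u_0(x_0)-c|\qquad\text{for some }x_0\in\R,
\end{equation}
then $T^*\le\frac2\gamma\bigl(u_0'(x_0)^2-\beta^2(u_0(x_0)-c)^2\bigr)^{-1/2}$.
\end{theorem}

The same paper treats smooth solutions that do not vanish at infinity. It deduces that a nonconstant
datum leads to blowup if $g$ is constant, or if $u_0-c=o(e^{-\beta|x|})$.
The method was later adapted to related equations and systems~\cite{Hoa16, Nov17, NB22}.
For~\eqref{genrod} itself, the best refinement we know is that of Yang~\cite{Yang25}, who keeps the
assumptions (a)--(b) and replaces $|u_0(x_0)-c|$ in~\eqref{local} by
$K^{-1}\sqrt{|g(u_0(x_0))-g(c)|/\gamma}$. The two conditions coincide for~\eqref{rod}.

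\subsection*{Main results}
For data tending to $c$ at infinity, we remove condition~\eqref{local} altogether.
The only exception is the endpoint $K=1$ of~(a), where this is impossible in general.
In case~(b) we also raise the bound on $K$ from $1/\sqrt8$ to $1/\sqrt2$, and we replace the sign and
Lipschitz assumptions on $g$ by a pointwise bound.

\begin{theorem}
\label{th:main}
Let $f,g\in C^\infty(\R)$ with $f''\ge\gamma>0$, and let $c\in\R$. Assume one of the following:
\begin{enumerate}
\item\label{C1}
$g(c)=\min_\R g$, and $\sqrt{(g-g(c))/\gamma}$ is $K$-Lipschitz with $0\le K<1$;
\item\label{C2}
$|g(v)-g(c)|\le\gamma K^2(v-c)^2$ for all $v\in\R$, with $0\le K<1/\sqrt2$.
\end{enumerate}
Then for \emph{every} $u_0\in c+H^s(\R)$, $s>3/2$, other than the constant $c$, the maximal time $T^*$ of the
solution of~\eqref{genrod} is finite.

Moreover, in case~\eqref{C2}, if $y_0=u_0-c-u_0''$ is integrable, then
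\begin{equation}
\label{estT}
T^*\le\frac{32\,\Gamma^2}{9\gamma^3(1-2K^2)^3}\,\frac{\|y_0\|_{L^1}^3}{\|u_0-c\|_{H^1}^4},
\qquad\text{where}\quad
\Gamma=\max_{|v-c|\le\|u_0-c\|_{H^1}}f''(v).
\end{equation}
\end{theorem}

In the case of Dai's equation, this determines all the materials for which a strong solution of finite energy can persist.

\begin{corollary}
\label{cor:rod}
Let $\gamma\in\R$ and $s>3/2$. Equation~\eqref{rod} has a nonzero solution in
$C([0,\infty),H^s(\R))\cap C^1([0,\infty),H^{s-1}(\R))$ if and only if $\gamma\le1$.
If $\gamma>3/2$, and $u_0\in H^s(\R)\setminus\{0\}$ is such that $u_0-u_0''\in L^1(\R)$, then
\begin{equation}
\label{estTrod}
T^*\le\frac{32\max(1,\gamma/3)^2}{9(2\gamma-3)}\,\frac{\|u_0-u_0''\|_{L^1}^3}{\|u_0\|_{H^1}^4}.
\end{equation}
\end{corollary}

For the flat profile $(1+\eps^2x^2)^{-1}$, estimate~\eqref{estTrod} gives $T^*=O(1/\eps)$.
This is the order of the breaking time for the Burgers equation with the same datum.

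\begin{remark}[Sharpness and scope]
The conclusion of Theorem~\ref{th:main} is false in case~\eqref{C1} for every $K\ge1$, and in case~\eqref{C2}
for every $K>1/\sqrt2$. It is also false if $c\ne0$ and the data are taken in $H^s(\R)$ instead of $c+H^s(\R)$.
See Proposition~\ref{prop:sharp}. So in the situations covered by Theorem~\ref{th:BC} and not by
Theorem~\ref{th:main}, some condition on the datum is in general unavoidable.
We do not decide the endpoint $K=1/\sqrt2$ of case~\eqref{C2}, which corresponds to no value of $\gamma$
in~\eqref{rod}. In case~\eqref{C1} our proof gives no explicit bound on $T^*$.
\end{remark}

The two cases rest on different mechanisms. In case~\eqref{C2} we use no Riccati inequality for the slope, and no
convolution estimate; the latter is the origin of the restriction $K\le1/\sqrt8$ in~\cite{BC14}.
We use instead an exact identity for the displacement of the characteristics. It forces the displacement to grow
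linearly in time in the region occupied by the datum, and this is incompatible with the characteristics remaining ordered.

In case~\eqref{C1} we start from the differential inequalities of~\cite{BC14}, and read them backward in time.
They show that, in a global solution, a wave moving at a positive speed must be preceded by an algebraic tail.
An energy estimate shows that the tail is exponentially small, so there is no such wave.
Waves of zero speed are then excluded by the sign of the flux of the Hamiltonian.
The energy estimate is an almost monotonicity argument in the manner of Martel and Merle~\cite{MM01}; see
El Dika and Molinet~\cite{EM07} and Molinet~\cite{Mol18} for the Camassa--Holm equation.
For that equation the local form of the Hamiltonian is used in~\cite{EM09}.
Virial arguments against zero-speed solutions of equations of this type appear in~\cite{ACKM}.

Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:further} contains the proof of
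Corollary~\ref{cor:rod}, the counterexamples, and an application to periodic solutions.

\section{The proof of Theorem~\ref{th:main}}
\label{sec:proof}

\subsection*{Normalization and the flow map}
Replace $u(t,x)$ by $u(t,x+f'(c)t)-c$, $f(v)$ by $f(c+v)-f(c)-f'(c)v$, and $g(v)$ by $g(c+v)-g(c)$.
This preserves the equation and the hypotheses. We may thus assume, in both cases,
\[
c=0,\qquad f(0)=f'(0)=0,\qquad |g(v)|\le\gamma K^2v^2 .
\]
Let $E=\|u_0\|_{H^1}^2>0$. By conservation of energy $|u|\le\sqrt E$. Hence $\gamma\le f''(u)\le\Gamma$ and
$|f'(u)|\le\Gamma|u|$, with $\Gamma$ as in~\eqref{estT}. The letter $C$ denotes constants that depend only on
$f$, $g$, $\gamma$, $K$, $s$ and $E$. Set
\[
F=g(u)+\tfrac12f''(u)u_x^2,\qquad P=p*F,\qquad\text{so that}\quad P_{xx}=P-F.
\]
Let $C_0$ be the space of continuous functions vanishing at infinity. As $s>3/2$, the solution is $C^1$ in $(t,x)$,
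and $u$, $u_x$ are continuous in time with values in $L^2\cap C_0$. Consequently $F$, $P$, $P_x$ and $P_{xx}$ are
continuous in time with values in $L^1\cap C_0$.

Define the flow by $q_t(t,\xi)=f'(u(t,q(t,\xi)))$ and $q(0,\xi)=\xi$, and write
\[
U(t,\xi)=u(t,q(t,\xi)),\qquad W(t,\xi)=u_x(t,q(t,\xi)).
\]
We have $q_{\xi t}=f''(U)Wq_\xi$. So $q(t,\cdot)$ is an increasing $C^1$ diffeomorphism of $\R$, and
$q_\xi$, $1/q_\xi$ are bounded on compact subintervals of $[0,T^*)$. Moreover,
\begin{equation}
\label{ode}
U_t=-P_x\circ q,\qquad W_t=g(U)-\tfrac12f''(U)W^2-P\circ q .
\end{equation}
The first equation is~\eqref{genrod}. Integrating it in $t$ and then differentiating in $\xi$ gives
$Wq_\xi=u_0'+\int_0^t\bigl((F-P)\circ q\bigr)q_\xi\dd\tau$, from which the second one follows.
No second derivative of $u$ is involved.

\subsection*{The proof under condition~\eqref{C2}}
Introduce the displacement $\zeta(t,\xi)=q(t,\xi)-\xi$ and the action
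\[
D(t,\xi)=\int_0^t\Bigl(Uf'(U)-f(U)-g(U)+\tfrac12f''(U)W^2\Bigr)(\tau,\xi)\dd\tau .
\]
Then $\zeta\in C^1([0,T^*),H^1)$ and $D\in C^1([0,T^*),L^1)$.
We write $\langle v,w\rangle=\int(vw+v'w')$ for the scalar product of $H^1$.

\begin{lemma}
\label{lem:id}
For $0\le t<T^*$,
\begin{equation}
\label{id}
\int_0^t\!\!\int_\R\Bigl(f(u)+g(u)+\tfrac12f''(u)u_x^2\Bigr)\dd x\dd\tau+\int_\R D\,q_\xi\dd\xi
=\langle u_0,\zeta(t)\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\int_0^t\bigl(P\circ q+f(U)-Uf'(U)\bigr)\dd\tau$, which belongs to $H^1(\R)$ for each $t$. We claim that
\begin{equation}
\label{UW}
Uq_\xi=u_0-Z_\xi,\qquad W=u_0'-Z-D .
\end{equation}
Both relations hold at $t=0$. Since $U_\xi=Wq_\xi$, equations~\eqref{ode} give
\begin{align*}
(Uq_\xi)_t&=\bigl(-P_x\circ q+Uf''(U)W\bigr)q_\xi=-Z_{\xi t},\\
Z_t+D_t&=P\circ q-g(U)+\tfrac12f''(U)W^2=-W_t,
\end{align*}
and the claim follows.

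Multiply the first relation in~\eqref{UW} by $\zeta_t=f'(U)$, and the second by $\zeta_{t\xi}=f''(U)Wq_\xi$.
Add the results and integrate in $\xi$. The terms containing $Z$ add up to $-\int(Z\zeta_t)_\xi\dd\xi=0$.
After the change of variables $x=q(t,\xi)$ on the left, we obtain
\[
\int\bigl(uf'(u)+f''(u)u_x^2\bigr)\dd x=\langle u_0,\zeta_t\rangle-\int Dq_{\xi t}\dd\xi .
\]
Now subtract from both sides
\[
\int\Bigl(uf'(u)-f(u)-g(u)+\tfrac12f''(u)u_x^2\Bigr)\dd x=\int D_tq_\xi\dd\xi .
\]
The result is the time derivative of~\eqref{id}, and both sides of~\eqref{id} vanish at $t=0$.
\end{proof}

The next lemma exploits the fact that the characteristics do not cross.

\begin{lemma}
\label{lem:zeta}
For $0\le t<T^*$ and $v\in H^s(\R)$,
\begin{align}
\label{zinf}
\|\zeta(t)\|_{L^\infty}^3&\le3\|\zeta(t)\|_{L^2}^2,\\
\label{zdual}
|\langle v,\zeta(t)\rangle|&\le C\|v\|_{H^s}\bigl(t+\|\zeta(t)\|_{L^2}\bigr).
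\end{align}
\end{lemma}

\begin{proof}
We have $\zeta_\xi=q_\xi-1>-1$. If $\zeta(t,\xi_0)=A>0$, then $\zeta(t,\xi_0+y)\ge A-y$ for $0\le y\le A$,
whence $\|\zeta\|_{L^2}^2\ge A^3/3$. If $\zeta(t,\xi_0)<0$ we argue on the left of $\xi_0$. This proves~\eqref{zinf}.

Next, $\partial_t\sqrt{q_\xi}=\frac12f''(U)W\sqrt{q_\xi}$ has $L^2$ norm at most $\frac12\Gamma\sqrt E$.
The negative part of $\zeta_\xi$ satisfies $(\zeta_\xi)_-=(1-q_\xi)_+\le2|1-\sqrt{q_\xi}|$. Therefore
\[
\|(\zeta_\xi)_-\|_{L^2}\le\Gamma\sqrt E\,t .
\]
Let $a_n=\sup_{[n,n+1]}|v'|$, and fix $\theta\in(\frac12,1)$ with $\theta\le s-1$. Apply the embedding
$H^\theta(n,n+1)\subset L^\infty(n,n+1)$ to $v'$ and sum the squares of the Gagliardo norms over $n\in\Z$.
This gives $\sum a_n^2\le C\|v\|_{H^s}^2$. Fix $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi=1$ on $[0,1]$.
Then $\omega=\sum a_n\chi(\cdot-n)$ satisfies $|v'|\le\omega$ and $\|\omega\|_{H^1}\le C\|v\|_{H^s}$.
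Since $|\zeta_\xi|=\zeta_\xi+2(\zeta_\xi)_-$,
\[
\Bigl|\int v'\zeta_\xi\Bigr|\le\int\omega|\zeta_\xi|=-\int\omega'\zeta+2\int\omega\,(\zeta_\xi)_-
\le C\|v\|_{H^s}\bigl(\|\zeta\|_{L^2}+t\bigr).
\]
Together with $|\int v\zeta|\le\|v\|_{L^2}\|\zeta\|_{L^2}$, this proves~\eqref{zdual}.
\end{proof}

We state the conclusion with two free constants, which will give better bounds for~\eqref{rod}.

\begin{proposition}
\label{prop:ab}
Suppose that $a,b>0$ are such that, for $|v|\le\sqrt E$,
\begin{equation}
\label{ab}
f''(v)\ge2a,\qquad f(v)+g(v)\ge av^2,\qquad vf'(v)-f(v)-g(v)\ge bf'(v)^2 .
\end{equation}
Then $T^*<\infty$. If $y_0=u_0-u_0''\in L^1(\R)$, then $T^*\le4\|y_0\|_{L^1}^3/(9a^2bE^2)$.
\end{proposition}

\begin{proof}
The first term in~\eqref{id} is at least $aEt$. As in the Hopf--Lax formula, the action controls the displacement:
by the Cauchy--Schwarz inequality,
\[
D\ge b\int_0^t\zeta_t^2\dd\tau\ge\frac bt\,\zeta^2 .
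\]
Also $\int\zeta^2q_\xi=\int\zeta^2+\int\zeta^2\zeta_\xi=\int\zeta^2$. Hence Lemma~\ref{lem:id} yields
\begin{equation}
\label{key}
aEt+\frac bt\|\zeta(t)\|_{L^2}^2\le\langle u_0,\zeta(t)\rangle,\qquad0<t<T^*.
\end{equation}

Put $S(t)=t+\|\zeta(t)\|_{L^2}$. The left-hand side of~\eqref{key} is at least $\delta S(t)$, where
$\delta=\min(aE/2,\sqrt{2abE})$. By~\eqref{zdual} and density, there is $\varphi\in C_c^\infty(\R)$, independent of $t$,
such that $|\langle u_0-\varphi,\zeta(t)\rangle|\le\frac\delta2S(t)$. Then, by~\eqref{zinf},
\[
\tfrac\delta2S(t)\le\langle\varphi,\zeta(t)\rangle=\int(\varphi-\varphi'')\zeta
\le3^{1/3}\|\varphi-\varphi''\|_{L^1}S(t)^{2/3}.
\]
So $S$ is bounded on $(0,T^*)$. Since $S(t)\ge t$, we get $T^*<\infty$.

If $Y=\|y_0\|_{L^1}$ is finite, let $A=\|\zeta(t)\|_{L^\infty}$. We have $\langle u_0,\zeta\rangle=\int y_0\zeta\le YA$,
and~\eqref{key},~\eqref{zinf} give
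\[
aEt\le YA-\frac{bA^3}{3t}\le\frac23\,Y\sqrt{\frac{Yt}b}.
\]
The last step is a maximization over $A\ge0$. Hence $t\le4Y^3/(9a^2bE^2)$ for all $t<T^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in case~\eqref{C2}]
We have $f(v)\ge\frac\gamma2v^2$ and
\[
vf'(v)-f(v)=\int_0^vrf''(r)\dd r\ge\frac\gamma2v^2 .
\]
Thus~\eqref{ab} holds with $a=\frac\gamma2(1-2K^2)$ and $b=a/\Gamma^2$.
Proposition~\ref{prop:ab} gives $T^*<\infty$ and~\eqref{estT}.
\end{proof}

\subsection*{The proof under condition~\eqref{C1}}
In the rest of this section we assume~\eqref{C1} and, by contradiction, that $T^*=\infty$.
Now $g\ge0$, so $F\ge0$ and $|P_x|\le P$. Set
\[
\beta=\tfrac12\bigl(\sqrt{1+8K^2}-1\bigr)\in[0,1),\qquad\nu=\frac{\gamma}{2(1-\beta^2)} .
\]
We will use the following reflection: $-u(t,-x)$ solves~\eqref{genrod} with the functions $f(-v)$ and $g(-v)$,
which satisfy the same hypotheses.

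The first lemma is due to Brandolese and Cortez~\cite{BC14}. We include their argument in the form that we need.

\begin{lemma}
\label{lem:BC}
For every $\lambda\in[-1,1]$,
\begin{equation}
\label{ric}
(W+\lambda U)_t\le\frac\gamma2\bigl(\beta^2U^2-W^2\bigr).
\end{equation}
Moreover,
\begin{equation}
\label{cone}
u_x\ge-\beta|u|\qquad\text{on }[0,\infty)\times\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=1/(1+\beta)$. From $2K^2=\beta(1+\beta)$ we get $2\alpha^2K^2=1-\alpha$ and $(1-\alpha)K^2=\beta^2/2$.
The Lipschitz assumption implies $|g'|\le2K\sqrt{\gamma g}$, and so
$\alpha|g'(u)u_x|\le\frac\gamma2u_x^2+(1-\alpha)g(u)$. Therefore $F\ge\alpha\bigl(g(u)\pm\partial_x[g(u)]\bigr)$.
It follows that the functions
\[
P_+=\frac12\int_{-\infty}^xe^{y-x}F\dd y,\qquad P_-=\frac12\int_x^\infty e^{x-y}F\dd y
\]
satisfy $P_\pm\ge\frac\alpha2g(u)$. Hence $P+\lambda P_x=(1-\lambda)P_++(1+\lambda)P_-\ge\alpha g(u)$.
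By~\eqref{ode}, $(W+\lambda U)_t\le(1-\alpha)g(U)-\frac\gamma2W^2$, which gives~\eqref{ric}.

If~\eqref{cone} failed at some point, then $A=-W+\beta U$ and $B=-W-\beta U$ would both be positive there.
By~\eqref{ric}, $A_t$ and $B_t$ are at least $\frac\gamma2AB$. So $A$ and $B$ would stay positive along that
characteristic, with $(\sqrt{AB})_t\ge\frac\gamma2AB$. This is impossible on an infinite time interval.
\end{proof}

Because $\beta<1$, these inequalities limit the rate at which the amplitude can build up along a characteristic.
This is the step that fails for the Camassa--Holm equation.

\begin{lemma}
\label{lem:tail}
If $|U(T,\xi)|=\eps>0$, then for $0\le\tau\le T$,
\begin{equation}
\label{tail}
\Bigl(\frac1{(1-\beta)\eps}+\nu\tau\Bigr)^{-1}\le|u_0'(\xi)|+2\sup_{0\le t\le T-\tau}|U(t,\xi)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\pm1$ be the sign of $U(T,\xi)$, and let $Q(t)=(W+\lambda U)(t,\xi)$.
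By~\eqref{cone}, $Q(T)\ge(1-\beta)\eps$. We have
\[
\beta^2U^2-W^2=-(1-\beta^2)U^2+2\lambda UQ-Q^2\le\frac{Q^2}{1-\beta^2},
\]
so~\eqref{ric} gives $Q'\le\nu Q^2$. Thus $(1/Q)'\ge-\nu$ wherever $Q>0$. Integrating backward from $T$,
we see that $Q$ stays positive on $[0,T]$, and that $Q(T-\tau)$ is at least the left-hand side of~\eqref{tail}.

On the other hand, let $M$ be the supremum in~\eqref{tail}. By~\eqref{ric} with $\lambda=0$, we have $W_t<0$ at each
time of $[0,T-\tau]$ at which $W>M$. Hence $W(T-\tau,\xi)\le\max(u_0'(\xi),M)$, and $Q(T-\tau)\le|u_0'(\xi)|+2M$.
\end{proof}

We next write two local conservation laws. Let $G(v)=\int_0^v(f+g)$, and define
\begin{align*}
\rho&=u^2+u_x^2, & j&=f'(u)\rho+2uP-\int_0^u\bigl(2g(v)+v^2f''(v)\bigr)\dd v,\\
h&=G(u)+\tfrac12f'(u)u_x^2, & J&=\tfrac12\Bigl(f'(u)^2u_x^2+\bigl(f(u)+P\bigr)^2-P_x^2\Bigr).
\end{align*}

\begin{lemma}
\label{lem:cons}
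In the sense of distributions, $\rho_t+j_x=0$ and $h_t+J_x=0$. Furthermore,
\begin{equation}
\label{flux}
|j|\le C_1|u|\,(\rho+p*\rho),\qquad|h|\le C_1|u|\,\rho,\qquad
J\ge\tfrac12\Bigl(f(u)^2+\bigl(\partial_x[f(u)]\bigr)^2\Bigr),
\end{equation}
where $C_1$ depends only on $f$, $g$ and $E$.
\end{lemma}

\begin{proof}
Let $\Phi\in C^1(\R^2)$. By~\eqref{ode}, $\bigl(\Phi(U,W)q_\xi\bigr)_t=(S_\Phi\circ q)\,q_\xi$, where
\[
S_\Phi=-P_x\,\partial_1\Phi+\bigl(g(u)-\tfrac12f''(u)u_x^2-P\bigr)\partial_2\Phi+f''(u)u_x\Phi
\]
and $\Phi$ and its derivatives are evaluated at $(u,u_x)$. Multiplying by a test function composed with the flow and
changing variables, we get $\partial_t\Phi+\partial_x(f'(u)\Phi)=S_\Phi$ in distributions. For our two densities,
\begin{align*}
S_\rho&=-2uP_x+2u_x\bigl(g(u)-P\bigr)+f''(u)u^2u_x=\partial_x\bigl(f'(u)\rho-j\bigr),\\
S_h&=-\bigl(f(u)+F\bigr)P_x+f'(u)u_x\bigl(g(u)-P\bigr)+f''(u)G(u)u_x\\
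&=\partial_x\Bigl(f'(u)G(u)-\tfrac12\bigl(f(u)+P\bigr)^2+\tfrac12P_x^2\Bigr)=\partial_x\bigl(f'(u)h-J\bigr),
\end{align*}
where we used $P_{xx}=P-F$. This proves the two laws. The bounds~\eqref{flux} follow from
$|P_x|\le P\le Cp*\rho$, $|G(u)|\le C|u|^3$ and $f\ge0$.
\end{proof}

The four functions $\rho,j,h,J$ are continuous in time with values in $L^1\cap C_0$. We may therefore integrate
the two laws over half-lines, or against $C^1$ weights that are bounded together with their derivatives.
We can now show that no part of the solution travels at a nonzero speed.

\begin{lemma}
\label{lem:conf}
For all $\sigma,\eps>0$ there is $X\ge1$ such that $|u(t,x)|<\eps$ whenever $t\ge0$ and $|x|\ge X+2\sigma t$.
\end{lemma}

\begin{proof}
By reflection it is enough to treat $x\ge X+2\sigma t$. Decreasing $\eps$, we may assume that
\begin{equation}
\label{small}
3C_1\eps\le\sigma,\qquad\Gamma\eps\le\sigma .
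\end{equation}
Suppose that no $X$ works. For each $X$ so large that $|u_0|\le\eps/2$ on $[X,\infty)$, let $T=T_X>0$ be the first time
at which the continuous function $t\mapsto\max_{x\ge X+2\sigma t}|u(t,x)|$ equals $\eps$. Then
\[
|u|\le\eps\quad\text{on}\quad\Omega=\{(t,x):0\le t\le T,\ x\ge X+2\sigma t\},
\]
and $|u(T,x_*)|=\eps$ for some $x_*\ge X+2\sigma T$. On compact time intervals $u$ tends to $0$ uniformly as
$x\to\infty$. Hence $T_X\to\infty$ as $X\to\infty$.

\medskip
\emph{Step 1: exponential decay in $\Omega$.}
Let $\Psi(x)=\frac14\int_{-\infty}^xe^{-|y|/2}\dd y$. Then $0<\Psi<1$, and $\Psi\ge\frac12$ on $[0,\infty)$.
Since $\Psi'(x-y)\le e^{|y|/2}\Psi'(x)$, we have $p*\Psi'\le2\Psi'$. Put
\[
\eta(X)=\int\Psi(x-X)\rho(0,x)\dd x,
\]
which tends to $0$ as $X\to\infty$. Fix $(t_1,x_1)\in\Omega$, let $R=x_1-X-2\sigma t_1\ge0$, and set
\[
I(t)=\int\Psi\bigl(x-x_1+\sigma(t_1-t)\bigr)\rho(t,x)\dd x,\qquad0\le t\le t_1 .
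\]
Omitting the argument of $\Psi'$, Lemma~\ref{lem:cons} gives $I'=\int\Psi'j-\sigma\int\Psi'\rho$.
By~\eqref{flux}, \eqref{small} and the evenness of $p$,
\[
\int_{x\ge X+2\sigma t}\Psi'|j|\le C_1\eps\int_\R(\Psi'+p*\Psi')\rho\le\sigma\int_\R\Psi'\rho .
\]
For $x\le X+2\sigma t$ the argument of $\Psi'$ is at most $-R-\sigma(t_1-t)$. As $\|j(t)\|_{L^1}\le C$, we conclude that
\[
I'(t)\le Ce^{-R/2}e^{-\sigma(t_1-t)/2}.
\]
Next, $I(0)\le\eta(X)$, because $x_1-\sigma t_1\ge X$. Finally,
$u(t_1,x_1)^2\le\int_{x_1}^\infty\rho(t_1,x)\dd x\le2I(t_1)$. Altogether,
\begin{equation}
\label{expdec}
|u(t,x)|\le\sqrt{2\eta(X)}+C\sigma^{-1/2}e^{-(x-X-2\sigma t)/4}\qquad\text{for }(t,x)\in\Omega .
\end{equation}

\medskip
\emph{Step 2: the characteristic through $(T,x_*)$.}
Let $\xi$ be such that $q(T,\xi)=x_*$, and let $d(t)=q(t,\xi)-X-2\sigma t$. We have $d(T)\ge0$.
At each time $t\le T$ at which $d(t)\ge0$, we have $d'(t)\le\Gamma\eps-2\sigma\le-\sigma$.
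So the characteristic remains in $\Omega$ backward in time, and $d(t)\ge\sigma(T-t)$ on $[0,T]$.
In particular $\xi\ge X$. Inserting~\eqref{expdec} into~\eqref{tail} we find, for $0\le\tau\le T_X$,
\[
\Bigl(\frac1{(1-\beta)\eps}+\nu\tau\Bigr)^{-1}
\le\sup_{x\ge X}|u_0'(x)|+2\sqrt{2\eta(X)}+2C\sigma^{-1/2}e^{-\sigma\tau/4}.
\]
Fix $\tau$ and let $X\to\infty$. The first two terms on the right tend to $0$, and $C$ does not depend on $X$.
The left-hand side is thus at most $2C\sigma^{-1/2}e^{-\sigma\tau/4}$ for all $\tau\ge0$. This is false for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in case~\eqref{C1}]
Let $H(t,x)=\int_x^\infty h(t,y)\dd y$. By Lemma~\ref{lem:cons},
\begin{equation}
\label{H}
H(T,x)-H(0,x)=\int_0^TJ(t,x)\dd t\ge0,\qquad|H(t,x)|\le C_1E\|u(t)\|_{L^\infty}\le C .
\end{equation}

We first show that the amplitude does not decay. After a reflection, we can assume that $u_0(x_0)>0$ for some $x_0$.
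By~\eqref{cone}, $e^{\beta x}u_0$ is nondecreasing on every interval where $u_0>0$. Hence $u_0>0$ on $[x_0,\infty)$.
Since $h>0$ wherever $u>0$, we get $H(0,x_0)>0$. Then~\eqref{H} gives
\[
\|u(t)\|_{L^\infty}\ge\mu:=\frac{H(0,x_0)}{C_1E}>0\qquad\text{for all }t\ge0 .
\]

Now take any $\sigma>0$, and let $X$ be given by Lemma~\ref{lem:conf} with $\eps=\mu$.
For $T>0$ put $L=X+2\sigma T\ge1$. At each time $t\le T$ the maximum of $|u(t,\cdot)|$ is attained in $[-L,L]$,
and at that point $f(u)\ge\frac\gamma2\mu^2$. The constant of the embedding $H^1(-L,L)\subset L^\infty(-L,L)$ is
uniform for $L\ge1$. So the last inequality in~\eqref{flux} gives $\mu^4\le C\int_{-L}^LJ(t,x)\dd x$.
Integrating in time and using~\eqref{H},
\[
\mu^4T\le C\int_{-L}^L\bigl(H(T,x)-H(0,x)\bigr)\dd x\le C(X+2\sigma T),
\]
with $C$ independent of $\sigma$, $X$ and $T$. Letting $T\to\infty$ we get $\mu^4\le2C\sigma$.
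As $\sigma>0$ is arbitrary, this contradicts $\mu>0$. Therefore $T^*<\infty$.
\end{proof}

\section{Further consequences and concluding remarks}
\label{sec:further}

The hypotheses of Theorem~\ref{th:main} can be tested against known global solutions.
The examples in the next proposition are classical, see~\cite{CE98, CS00, DH00}. We recall the construction
of the solitary waves to make the ranges of the parameters explicit.

\begin{proposition}
\label{prop:sharp}
In each of the following cases there is a nonzero global solution that belongs to $C([0,\infty),H^s(\R))$ for all $s$:
\begin{itemize}
\item[i)] equation~\eqref{rod} with $\gamma\le1$;
\item[ii)] equation~\eqref{genrod} with $f(v)=\frac12v^2$, and either $g(v)=K^2v^2$ with $K\ge1$, or
$g(v)=-K^2v^2$ with $K>1/\sqrt2$;
\item[iii)] equation~\eqref{genrod} with $f(v)=\frac12v^2$ and $g(v)=k(v-c)^2$, where $k>-\frac12$ and $kc\ne0$.
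\end{itemize}
\end{proposition}

\begin{proof}
Subtracting a constant from $g$, assume $g(0)=0$. Let $G(v)=\int_0^v(f+g)$ and, for $\sigma\in\R$,
\[
N(v)=\frac{\sigma v^2-2G(v)}{\sigma-f'(v)} .
\]
Suppose that the denominator does not vanish on the closed interval with endpoints $0$ and $A\ne0$. Suppose also that
$N$ is positive inside this interval, with a double zero at $0$ and a simple zero at $A$. Then the solution of
$\varphi''=\frac12N'(\varphi)$, $\varphi(0)=A$, $\varphi'(0)=0$ is smooth, satisfies $(\varphi')^2=N(\varphi)$,
and decays exponentially with all its derivatives. Differentiating
$(\sigma-f'(\varphi))(\varphi')^2=\sigma\varphi^2-2G(\varphi)$ gives
\[
(1-\partial_x^2)\bigl(\sigma\varphi-f(\varphi)\bigr)=g(\varphi)+\tfrac12f''(\varphi)(\varphi')^2 .
\]
Hence $\varphi(x-\sigma t)$ solves~\eqref{genrod}.

For~\eqref{rod} with $\gamma<1$, take $\sigma=A=1$, so that $N(v)=v^2(1-v)/(1-\gamma v)$.
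For $\gamma=1$, the datum $u_0=p*y_0$ with $0\le y_0\in C_c^\infty(\R)$ gives a global solution by~\cite{CE98}.
This proves~i).

If $u$ solves~\eqref{rod} with $\gamma\ne0$, then $\gamma u$ solves~\eqref{genrod} with $f(v)=\frac12v^2$ and
$g(v)=\frac{3-\gamma}{2\gamma}v^2$. The last coefficient runs over $[1,\infty)$ for $0<\gamma\le1$, and over
$(-\infty,-\frac12)$ for $\gamma<0$. So ii) follows from~i).

For iii), take $A$ small, of sign opposite to that of $kc$, and $\sigma=\frac{1+2k}3A-2kc$. Then
$N(v)=\frac{1+2k}3\,v^2(A-v)/(\sigma-v)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rod}]
For $\gamma>0$, equation~\eqref{rod} corresponds to $c=0$ and $K^2=|3-\gamma|/(2\gamma)$.
Condition~\eqref{C1} of Theorem~\ref{th:main} holds for $1<\gamma\le3$, and condition~\eqref{C2} holds for $\gamma>3/2$.
So every nonzero solution blows up when $\gamma>1$. The converse is Proposition~\ref{prop:sharp}\,i).
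For $\gamma>3/2$, inequalities~\eqref{ab} hold on all of $\R$ with
\begin{equation}
\label{abrod}
a=\frac{\min(3,\gamma)}2,\qquad b=\frac{2\gamma-3}{2\gamma^2},
\end{equation}
and Proposition~\ref{prop:ab} gives~\eqref{estTrod}.
\end{proof}

In the periodic case the constants are global solutions of finite energy, so some restriction on the datum must remain.
Lemma~\ref{lem:id} still gives a criterion. Unlike the local criteria of~\cite{BC14b}, which depend on
sharp convolution estimates on the unit circle, it has the same form for every period.

\begin{corollary}
\label{cor:per}
Let $\gamma>3/2$, $s>3/2$, $L>0$ and $\mathbb T=\R/L\Z$. Let
$u\in C([0,T),H^s(\mathbb T))\cap C^1([0,T),H^{s-1}(\mathbb T))$ be a solution of~\eqref{rod} such that
\begin{equation}
\label{percond}
\Bigl(\frac1L\int_{\mathbb T}u_0\Bigr)^2
<\frac{\min(3,\gamma)(2\gamma-3)}{\gamma^2}\cdot\frac1L\int_{\mathbb T}\bigl(u_0^2+(u_0')^2\bigr).
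\end{equation}
Then $T<\infty$. In particular, no nonzero periodic solution of mean zero is global.
\end{corollary}

\begin{proof}
The energy $E=\int_{\mathbb T}(u^2+u_x^2)$ is conserved: the derivation of $\rho_t+j_x=0$ is local and uses no
assumption on the sign of $g$. The functions $\zeta$, $Z$ and $D$ are periodic in $\xi$. So the proofs
of~\eqref{id} and~\eqref{key} apply with all the integrals taken over $\mathbb T$, and with $a,b$ as in~\eqref{abrod}.

Let $\bar u$ be the mean of $u_0$, and let $\Theta$ be a periodic primitive of $u_0-\bar u$. Since $\zeta_\xi>-1$
and $\zeta_\xi$ has mean zero, $\|\zeta_\xi\|_{L^1}\le2L$. Therefore
\[
\langle u_0,\zeta\rangle=\bar u\int_{\mathbb T}\zeta+\int_{\mathbb T}(u_0'-\Theta)\zeta_\xi
\le\frac bt\|\zeta\|_{L^2}^2+\frac{L\bar u^2}{4b}\,t+2L\|u_0'-\Theta\|_{L^\infty}.
\]
Combined with~\eqref{key}, this gives
\[
\Bigl(aE-\frac{L\bar u^2}{4b}\Bigr)t\le2L\|u_0'-\Theta\|_{L^\infty},\qquad0<t<T .
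\]
Condition~\eqref{percond} says exactly that the coefficient of $t$ is positive.
\end{proof}

For $\gamma=3$, condition~\eqref{percond} holds for every nonconstant datum, in agreement with the known result.

By Theorem~\ref{th:TYZ}, the singularities produced by Theorem~\ref{th:main} are all of breaking type: the
amplitude remains bounded and the slope becomes unbounded from below. Since~\eqref{genrod} is invariant under
$(t,x)\mapsto(-t,-x)$, they occur in both directions of time. In terms of Dai's model, in an infinite rod made of a
material with $\gamma>1$, every nonzero disturbance of class $H^s$ ends in a crack, however small and flat it is initially.

\end{document}
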